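\documentclass{amsart}
\usepackage[letterpaper, hmarginratio=1:1]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,stmaryrd,bbm,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Ep}{\mathcal{E}^{\mathrm{pos}}}
\newcommand{\Ei}{\mathcal{E}^{\mathrm{ind}}}
\newcommand{\ii}[1]{\llbracket #1 \rrbracket}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\title[Optimal Error in the Toda Scattering Relation]{Optimal Error Bounds in the Asymptotic Scattering Relation for the Toda Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

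\begin{document}

\begin{abstract}
In this paper we determine the order of the error in the asymptotic scattering relation for the open Toda lattice with $N$ particles, started from thermal equilibrium. Aggarwal bounded this error by $(\log N)^{15}$, for quasiparticles away from the boundary and for times sublinear in $N$. We show (i) that the largest error has order $\log N \log \log N$, with matching upper and lower bounds; (ii) that the upper bound holds for all quasiparticles and all times, if the mean spacing is positive; and (iii) that, when quasiparticles are ordered by their lattice indices, the relation holds with error $\mathcal{O}(\log N)$ for all times and all equilibrium parameters. For a suitable choice of localization centers, this last form of the relation holds for every solution of the open Toda lattice, with error at most $4 \log (2N)$. The proofs use a monotone coupling of the determinantal measures attached to the Lax matrix, and the conditional independence of the scattering coordinates.
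\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{open Toda lattice} is the system of $N$ particles on the line, with positions $\bm{q} = (q_1, \ldots, q_N)$ and momenta $\bm{p} = (p_1, \ldots, p_N)$, that evolves by
\begin{equation}
\label{toda}
\partial_t q_i = p_i, \qquad \partial_t p_i = e^{q_{i-1} - q_i} - e^{q_i - q_{i+1}},
\end{equation}
where $q_0 = -\infty$ and $q_{N+1} = \infty$. Flaschka \cite{Fla} and Manakov \cite{Man} found that this flow preserves the eigenvalues $(\lambda_k)$ of a tridiagonal matrix $\bm{L}(t)$, the Lax matrix, and Moser \cite{Mos} solved its scattering problem.

The kinetic theory of soliton gases \cite{Zak} and generalized hydrodynamics \cite{DYC,Doy19,Spo} describe such a system, at positive density, through quasiparticles. The $k$-th one carries the eigenvalue $\lambda_k$ and has a location $Q_k(t)$. It should travel at speed $\lambda_k$, and be displaced by the two-body scattering shift each time it crosses another. This leads to the \emph{asymptotic scattering relation}
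\begin{equation}
\label{relation}
Q_k(t) \approx Q_k(0) + \lambda_k t - 2 \sum_{j : Q_j(t) < Q_k(t)} \log |\lambda_k - \lambda_j| + 2 \sum_{j : Q_j(0) < Q_k(0)} \log |\lambda_k - \lambda_j|.
\end{equation}

Aggarwal \cite{Agg} gave \eqref{relation} a precise meaning and proved it at thermal equilibrium. He set $Q_k(t) = q_{\varphi_t(k)}(t)$, where the \emph{localization center} $\varphi_t(k)$ is a site at which the $k$-th eigenvector of $\bm{L}(t)$ is not too small. His main result \cite[Theorem 2.11]{Agg} bounds the error in \eqref{relation} by $(\log N)^{15}$. It applies for times $0 \le t \le T \le N (\log N)^{-7}$, to quasiparticles starting at least $T (\log N)^6$ sites from the boundary, if the mean spacing $\alpha$ is nonzero (the sums change sign when $\alpha < 0$). That theorem underlies the computation of effective velocities in \cite{Agg2} and of fluctuations in \cite{AN1}.

More recently, Aggarwal--Nicoletti \cite{AN2} proved \eqref{relation} for slowly varying product initial data of small density, with an error that is a power of the time scale, in the course of establishing a hydrodynamic limit. For multi-soliton solutions of the Korteweg--de Vries equation, Doyon \cite{Doy26} constructed positions that solve the analog of \eqref{relation} exactly, and showed that they describe the field locally, under conditions on the density and the spectral parameters.

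In both \cite{Agg} and \cite{AN2}, the relation is deduced from the exponential localization of the eigenvectors of $\bm{L}(t)$. This is obtained from approximate stationarity in the former work, and from a bootstrap in the latter. These results leave three questions.
\begin{enumerate}
\item How large is the error in \eqref{relation}?
\item Does the relation persist near the boundary and for large times, where the lattice expands into the vacuum and is far from stationary?
\item What remains of it for arbitrary initial data?
\end{enumerate}

Theorems \ref{upper} and \ref{lower} answer the first question: the largest error is of order $\log N \log \log N$. Theorem \ref{upper} also answers the second, affirmatively, when $\alpha > 0$. When $\alpha < 0$ the answer is negative, as the particles eventually reverse their order. However, the variant of \eqref{relation} in which the conditions $Q_j < Q_k$ are replaced by $\varphi(j) < \varphi(k)$ holds at all times for every $\alpha$, including $\alpha = 0$, with error $\mathcal{O}(\log N)$. For the third question, Theorem \ref{general} shows that this variant holds for every solution of \eqref{toda}, if the centers are chosen well.

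Our proofs do not use eigenvector localization at nonzero times. They have three main ingredients.

1. \emph{Balanced bijections}: The squared $n \times n$ minors in the first $n$ rows of the eigenvector matrix of $\bm{L}(t)$ form a probability measure $P_n$ on sets of $n$ eigenvalues. Its weights are the terms of the classical tau function, whose largest term was used by Deift--McLaughlin \cite{DM} to study a continuum limit of the lattice. We sample a term instead. By a theorem of Lyons \cite{Lyo}, samples $S_n$ of $P_n$ can be coupled so that $S_1 \subset S_2 \subset \cdots \subset S_N$. This gives a random bijection from eigenvalues to sites. Its marginals are the squared eigenvector entries, which Bulchandani--Cao--Moore \cite{BCM} had proposed as the law of a quasiparticle's site. The error in the index-ordered relation is exactly a difference of two terms of the form $\log P_n(S_n) - \log P_{n-1}(S_{n-1})$, and a first moment bound shows that these are $\mathcal{O}(\log N)$.

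2. \emph{Counting estimates}: To treat arbitrary localization centers, we bound the number of quasiparticles that could be placed on either side of a given site. We do this in the scattering coordinates $(y_k)$, which evolve by $y_k(t) = y_k(0) + \lambda_k t$. Conditionally on the spectrum and on the length of the chain, they are independent, with densities $\mathcal{O}(N^{-1})$; this factorization appears in Spohn's computation of the free energy \cite[Section 9.2]{Spo}. Since the flow only translates the $(y_k)$, we obtain Poisson-type upper bounds that are uniform in time.

3. \emph{Ordering of the particles}: A Poisson bound with the sharp constant shows that, at all times, any $m$ consecutive spacings sum to at least $(\alpha - \varepsilon) m - \mathcal{O}(\log N)$. So, if $\alpha > 0$, each particle is out of order with only $\mathcal{O}(\log N)$ others. Each of these contributes about $2 \log |\lambda_k|$ to the error of a fast quasiparticle. As $|\lambda_k|$ can have order $(\log N)^{1/2}$, this produces the factor $\log \log N$. For the lower bound, we show that both effects do occur at the same place.

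\section{Results}

We write $\ii{a,b} = [a,b] \cap \mathbb{Z}$, and assume throughout that $N \ge 2$.

\subsection{Toda Lattice and Localization Centers}

Let $(\bm{p}(t); \bm{q}(t))$ solve \eqref{toda} for $t \in \mathbb{R}$. Its \emph{spacings} and \emph{Flaschka variables} are
\[
r_i = q_{i+1} - q_i; \qquad a_i = e^{-r_i/2}; \qquad b_i = p_i.
\]
The \emph{Lax matrix} $\bm{L}(t)$ is the symmetric tridiagonal matrix with diagonal entries $b_1(t), \ldots, b_N(t)$ and off-diagonal entries $a_1(t), \ldots, a_{N-1}(t)$. Its eigenvalues $\lambda_1 > \cdots > \lambda_N$ are simple and independent of $t$. Let $\bm{u}_k(t) = (u_k(1;t), \ldots, u_k(N;t))$ be the unit eigenvector for $\lambda_k$ with $u_k(1;t) > 0$. We denote the scattering shifts by
\[
T_{kj} = 2 \log |\lambda_k - \lambda_j| \quad \text{for $j \ne k$}; \qquad T_{kk} = 0.
\]

\begin{definition}[{\cite[Definition 2.6]{Agg}}]
For $\zeta > 0$, a bijection $\varphi : \ii{1,N} \to \ii{1,N}$ is a \emph{$\zeta$-localization center bijection} for $\bm{L}(t)$ if $|u_k(\varphi(k); t)| \ge \zeta$ for every $k$.
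\end{definition}

Such bijections exist whenever $\zeta \le (2N)^{-1}$, by \cite[Lemma 2.7]{Agg} or Theorem \ref{general} below. Given one of them $\varphi_t$ for each $t$, set $Q_k(t) = q_{\varphi_t(k)}(t)$. The \emph{index-ordered error} is
\begin{equation}
\label{eind}
\Ei_k(t) = \lambda_k t - Q_k(t) + Q_k(0) - \sum_{j : \varphi_t(j) < \varphi_t(k)} T_{kj} + \sum_{j : \varphi_0(j) < \varphi_0(k)} T_{kj}.
\end{equation}

\subsection{Arbitrary Initial Data}

Our first result, proven in Section \ref{Existence}, is deterministic.

\begin{thm}
\label{general}
For every solution of \eqref{toda}, there are $(2N)^{-1}$-localization center bijections $\varphi_t$ for $\bm{L}(t)$, each depending only on $\bm{L}(t)$, such that
\[
|\Ei_k(t)| \le 4 \log (2N), \qquad \text{for all $k \in \ii{1,N}$ and $t \in \mathbb{R}$}.
\]
Conversely, for each $N$ there is a solution such that $\liminf_{t \to \infty} \max_k |\Ei_k(t)| \ge \log N$, for every $\zeta > 0$ and every choice of $\zeta$-localization center bijections.
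\end{thm}

The theorem does not assert that the eigenvectors are localized, which can be false. Localization centers may then be far from unique, and the theorem selects good ones.

\subsection{Thermal Equilibrium}

At thermal equilibrium no selection is needed, and we can also order the quasiparticles by position.

\begin{assumption}
\label{thermal}
Fix $\beta, \theta > 0$. At time $0$, let $p_1, \ldots, p_N, r_1, \ldots, r_{N-1}$ be independent, with each $p_i$ a centered Gaussian of variance $\beta^{-1}$, and each $r_i$ of density $\beta^{\theta} \Gamma(\theta)^{-1} \exp(-\theta r - \beta e^{-r})$. The mean spacing is
\[
\alpha = \mathbb{E}[r_i(0)] = \log \beta - \frac{\Gamma'(\theta)}{\Gamma(\theta)}.
\]
Let $R$ be a real number with $\log (2N) \le R \le N^{1/3}$. We call a family $(\varphi_t)_{t \in \mathbb{R}}$ \emph{admissible} if each $\varphi_t$ is an $e^{-R}$-localization center bijection for $\bm{L}(t)$.
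\end{assumption}

This is the initial data of \cite{Agg}, with the sites relabeled. For $\alpha \ne 0$, the \emph{position-ordered error} is
\begin{equation}
\label{epos}
\Ep_k(t) = \lambda_k t - Q_k(t) + Q_k(0) - \sgn(\alpha) \sum_{j : Q_j(t) < Q_k(t)} T_{kj} + \sgn(\alpha) \sum_{j : Q_j(0) < Q_k(0)} T_{kj}.
\end{equation}
It is the quantity estimated in \cite[Theorem 2.11]{Agg}. The following is our main result; it is proven in Section \ref{ProofUpper}.

\begin{thm}[Upper bound]
\label{upper}
Adopt Assumption \ref{thermal}. There is a constant $C = C(\beta, \theta)$ such that, with probability at least $1 - Ce^{-R}$, the following hold simultaneously for all admissible families, all $k \in \ii{1,N}$, and all $t \in \mathbb{R}$.
\begin{enumerate}
\item We have $|\Ei_k(t)| \le CR$.
\item If $\alpha > 0$, then
\begin{equation}
\label{posbound}
|\Ep_k(t)| \le CR \log (e + |\lambda_k|) \le C^2 R \log R.
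\end{equation}
\item If $\alpha < 0$, then \eqref{posbound} holds provided that
\begin{equation}
\label{cone}
\min \{ \varphi_t(k), N - \varphi_t(k) \} \ge C (|t| R^{1/2} + R).
\end{equation}
\end{enumerate}
\end{thm}

The next theorem, proven in Section \ref{ProofLower}, shows that the order $R \log R$ cannot be improved. This is so already at time $1$, in the middle of the lattice, and however the centers are chosen.

\begin{thm}[Lower bound]
\label{lower}
Adopt Assumption \ref{thermal}, and suppose $\alpha \ne 0$. For $x > 0$, let $\mathsf{ERR}(x)$ be the event that there exists $k$ such that every admissible family satisfies
\[
\varphi_0(k), \varphi_1(k) \in \ii{N/3, 2N/3}, \qquad \text{and} \qquad |\Ep_k(1)| \ge x.
\]
There is a constant $c = c(\beta, \theta) > 0$ for which the following hold.
\begin{enumerate}
\item If $N$ is sufficiently large, then $\mathbb{P}[\mathsf{ERR}(cR \log R)] \ge e^{-R/2}$.
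\item Fix $D > 1$. If $R \le D \log N$ and $N$ is sufficiently large in terms of $D$, then $\mathbb{P}[\mathsf{ERR}(c \log N \log \log N)] \ge 1 - c^{-1} e^{-R}$.
\end{enumerate}
\end{thm}

Let us comment on two choices of $R$. For $R = D \log N$, the two theorems show that the largest position-ordered error (subject to \eqref{cone} if $\alpha < 0$) lies between two constant multiples of $\log N \log \log N$, with probability $1 - \mathcal{O}(N^{-D})$.

The choice $R = (\log N)^2$ covers the setting of \cite[Theorem 2.11]{Agg}, where $\zeta \ge e^{-100 (\log N)^{3/2}}$ and the exceptional probability is $c^{-1} e^{-c (\log N)^2}$. (If $\alpha < 0$, the hypotheses there imply \eqref{cone}, by the speed bound \cite[Lemma 5.2]{Agg}.) Thus $(\log N)^{15}$ can be replaced in that statement by $C (\log N)^2 \log \log N$. By the first part of Theorem \ref{lower}, with $R$ a small multiple of $(\log N)^2$, no bound of smaller order holds with that probability.

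For $\alpha < 0$, some restriction such as \eqref{cone} is necessary, since the position-ordered error eventually exceeds $cN$ (Remark \ref{failure}). The condition \eqref{cone} permits times of order $N (\log N)^{-1/2}$. We do not determine the time at which the failure begins.

Finally, the logarithms above are due to rare quasiparticles. The following proposition, proven in Section \ref{ProofTypical}, shows that a typical one has an error of order $1$.

\begin{prop}
\label{typical}
For the initial data of Assumption \ref{thermal}, the bijections in Theorem \ref{general} can be chosen so that, for some $C = C(\beta, \theta)$,
\[
\sup_{t \in \mathbb{R}} \mathbb{E} \Bigg[ \frac{1}{N} \sum_{k=1}^N e^{|\Ei_k(t)|/4} \Bigg] \le C.
\]
\end{prop}

\subsection{Notation}

The constants $c, C > 0$ may change from line to line, and depend only on $(\beta, \theta)$ unless otherwise stated. A statement holds \emph{with high probability} if it holds on an event of probability at least $1 - Ce^{-R}$. Since $R \le N^{1/3}$, we may assume that $N$ is large when proving such a statement. We omit the time from the notation when it is fixed. Set $x^+ = \max \{x, 0\}$, $\|T\| = \max_{j,k} |T_{kj}|$, and
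\[
\omega_k = \log (e + |\lambda_k|); \qquad d_{kj} = \log (1 + |\lambda_k - \lambda_j|^{-1}) \quad \text{for $j \ne k$}; \qquad d_{kk} = 0.
\]
For $j \ne k$ we have $|\lambda_k - \lambda_j| \le e^{\omega_k + \omega_j}$ and $e^{\omega_k} \le e^{\omega_j} + |\lambda_k - \lambda_j| \le e^{\omega_j + d_{kj}} |\lambda_k - \lambda_j|$. Hence, for all $j$ and $k$ (including $j = k$),
\begin{equation}
\label{tomega}
T_{kj} \le 2\omega_k + 2\omega_j; \qquad |T_{kj} - 2\omega_k| \le 2 (\omega_j + d_{kj}).
\end{equation}

\subsection{Outline}

Section \ref{Prelim} collects preliminary facts, two of which are proven in Appendix \ref{App}. In Section \ref{Balanced} we construct balanced bijections and prove Theorem \ref{general}. Section \ref{Counting} contains the counting estimates, and Section \ref{Spacing} the bounds on spacings. We prove the upper bounds in Section \ref{Scattering} and the lower bound in Section \ref{ProofLower}.

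\section{Preliminaries}
\label{Prelim}

\subsection{Scattering Coordinates and Determinantal Measures}

Let $\bm{B}(t)$ be the skew-symmetric tridiagonal matrix with $B_{i+1,i} = -B_{i,i+1} = a_i/2$. The Lax form of \eqref{toda} is $\partial_t \bm{L} = \bm{B}\bm{L} - \bm{L}\bm{B}$, and it gives
\begin{equation}
\label{lax}
\partial_t \bm{u}_k(t) = \bm{B}(t) \bm{u}_k(t).
\end{equation}
In particular, $2 \partial_t u_k(1) = -a_1 u_k(2) = (p_1 - \lambda_k) u_k(1)$. So, as found by Moser \cite{Mos}, the \emph{scattering coordinates}
\begin{equation}
\label{linear}
y_k(t) = q_1(t) - 2 \log u_k(1;t) \qquad \text{satisfy} \qquad y_k(t) = y_k(0) + \lambda_k t.
\end{equation}

Now fix the time. For $S \subseteq \ii{1,N}$ with $|S| = n$, set
\[
P_n(S) = \big( \det [u_k(i)]_{i \in \ii{1,n}, k \in S} \big)^2,
\]
with $P_0(\emptyset) = 1$. Also set
\[
F_k(n) = \sum_{i \le n} u_k(i)^2; \qquad \bar{F}_k(n) = \sum_{i \ge n} u_k(i)^2.
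\]
These are positive for $n \in \ii{1,N}$, since $u_k(1) u_k(N) \ne 0$. By the Cauchy--Binet formula, $P_n$ is a probability measure, and $P_n[k \in S] = F_k(n)$.

The eigenvalue recursion gives $u_k(i) = u_k(1) \pi_{i-1}(\lambda_k) / (a_1 \cdots a_{i-1}) = e^{(q_i - y_k)/2} \pi_{i-1}(\lambda_k)$, where $\pi_{i-1}$ is a monic polynomial of degree $i-1$. By the Vandermonde formula,
\begin{equation}
\label{vandermonde}
P_n(S) = \exp \Bigg( \sum_{i=1}^n q_i - \sum_{k \in S} y_k + \sum_{j, k \in S : j < k} T_{kj} \Bigg).
\end{equation}
The first sum is only a normalization, so $P_n$ is determined by $(\bm{\lambda}, \bm{y})$ through the other two. Writing
\[
h_k(S) = -y_k + \sum_{j \in S} T_{kj},
\]
we obtain
\begin{equation}
\label{ratio}
P_n(S \cup \{k\}) = e^{q_n + h_k(S)} P_{n-1}(S), \qquad \text{if $|S| = n-1$ and $k \notin S$}.
\end{equation}

The measure $P_n$ is the determinantal measure of the span of the first $n$ rows of the orthogonal matrix $[u_k(i)]_{i,k}$. By \cite[Theorem 6.2]{Lyo} and Strassen's theorem, the determinantal measures of two nested subspaces of $\mathbb{R}^N$ can be coupled so that their samples are nested. Composing these couplings gives random sets $S_0 \subset S_1 \subset \cdots \subset S_N$ with laws $P_0, P_1, \ldots, P_N$, and hence the following lemma.

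\begin{lem}[\cite{Lyo}]
\label{coupling}
There is a random bijection $\psi : \ii{1,N} \to \ii{1,N}$ such that $\{k : \psi(k) \le n\}$ has law $P_n$ for every $n$. In particular, $\psi(k) = n$ has probability $u_k(n)^2$.
\end{lem}

We write $\mathbf{E}$ for the expectation over $\psi$, with the state of the lattice fixed.

\subsection{Thermal Equilibrium in Scattering Coordinates}

Adopt Assumption \ref{thermal}. Let $r_0$ and $r_N$ be two further independent copies of the initial spacing; they take no part in the dynamics. The errors \eqref{eind} and \eqref{epos} are invariant under a common translation of the $(q_i)$, so we may set $q_1(0) = r_0$. Define
\[
\ell = q_N(0) + r_N; \qquad \Lambda_k = \ell + \sum_{j=1}^N T_{kj}.
\]
The next lemma is a form of the factorization in \cite[Section 9.2]{Spo}. We prove it in Appendix \ref{App}.

\begin{lem}
\label{independent}
Conditionally on $(\bm{\lambda}, \ell)$, the $(y_k(0))$ are independent, and $y_k(0)$ has density $Z_k^{-1} \exp (-\beta e^{-y} - \beta e^{y - \Lambda_k})$, where $Z_k \ge \Lambda_k - 2\beta$.
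\end{lem}

The following estimates concern only $(\bm{\lambda}, \ell)$, which do not depend on time. They are also proven in Appendix \ref{App}. Let $\mathcal{N}_k = \{ j : |\lambda_j - \lambda_k| \le N^{-4} \}$.

\begin{lem}
\label{regular}
There is an event $\mathsf{REG}$, determined by $(\bm{\lambda}, \ell)$ and of probability at least $1 - Ce^{-R}$, on which we have for every $k$ that
\begin{gather}
\label{reg1}
\sum_{j=1}^N \lambda_j^2 \le CN; \qquad |\lambda_k| \le CR^{1/2}; \qquad |\ell - \alpha N| \le N^{3/4}; \\
\label{reg2}
\sum_{j \in \mathcal{N}_k} d_{kj} \le CR; \qquad \sum_{j \notin \mathcal{N}_k} |\lambda_k - \lambda_j|^{-1/8} \le CN; \qquad \Lambda_k \ge cN.
\end{gather}
\end{lem}

We will use the following consequences, valid on $\mathsf{REG}$, without further comment. The entries of $\bm{L}(t)$, and so the speeds of the particles, are at most $CR^{1/2}$ at all times. Distinct eigenvalues are at least $e^{-CR}$ apart, and $\|T\| \le CR$. We have $\omega_k \le \log R$ and, by \eqref{tomega}, $\Lambda_k \le CN \omega_k$. Finally, by \eqref{linear} and Lemma \ref{independent}, for each fixed $t$ the $(y_k(t))$ are conditionally independent, with densities bounded by
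\begin{equation}
\label{rho}
\rho_k = (\Lambda_k - 2\beta)^{-1} \le CN^{-1}.
\end{equation}

\subsection{Comparison Estimates}

The next lemma is needed only for the case $\alpha < 0$ and for the lower bound. In it, the periodic lattice refers to the equations $\partial_t a_i = a_i (b_i - b_{i+1})/2$ and $\partial_t b_i = a_{i-1}^2 - a_i^2$ on $\mathbb{Z}/N\mathbb{Z}$. Negative times are covered by reversing the momenta.

\begin{lem}[{\cite[Lemmas 3.4 and 4.5]{Agg}}]
\label{compare}
The following two statements hold.
\begin{enumerate}
\item The product measure of Assumption \ref{thermal}, with $N$ spacings, is invariant for the periodic lattice.
\item Let $(\bm{a}; \bm{b})$ be an open lattice on $\ii{1,N}$. Let $(\tilde{\bm{a}}; \tilde{\bm{b}})$ be either an open lattice on $\ii{n_1, n_2} \subseteq \ii{1,N}$, or a periodic lattice, in which case we set $(n_1, n_2) = (1, N)$. Suppose that their initial Flaschka variables are bounded by $A \ge 1$ and agree on $\ii{n_1, n_2 - 1}$. If $\tau \ge 1$ and $K \ge CA\tau$, for an absolute constant $C$, then
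\[
|a_i(t) - \tilde{a}_i(t)| + |b_i(t) - \tilde{b}_i(t)| \le e^{-K/5}, \qquad \text{for $|t| \le \tau$ and $i \in \ii{n_1 + K, n_2 - K}$}.
\]
\end{enumerate}
\end{lem}

\section{Balanced Bijections}
\label{Balanced}

In this section the state $(\bm{p}; \bm{q})$ is arbitrary and deterministic.

\subsection{Proof of Theorem \ref{general}}
\label{Existence}

Given a bijection $\psi$ of $\ii{1,N}$, set $S_n = \{k : \psi(k) \le n\}$ and
\[
H_k(n) = q_n + h_k(S_{n-1}); \qquad \tilde{H}_k(n) = q_n + h_k(S_n); \qquad \mathfrak{e}_k(\psi) = H_k(\psi(k)) = \tilde{H}_k(\psi(k)).
\]
The last equality holds since $T_{kk} = 0$. We write $\mathfrak{e}_k(\psi; t)$ to indicate the time. By \eqref{linear},
\begin{equation}
\label{static}
\Ei_k(t) = \mathfrak{e}_k(\varphi_0; 0) - \mathfrak{e}_k(\varphi_t; t).
\end{equation}

\begin{definition}
A bijection $\psi$ is \emph{balanced} if $X(\psi) \le 4N^2$, where
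\[
X(\psi) = \sum_{k=1}^N u_k(\psi(k))^{-2} + \sum_{k, n = 1}^N \Bigg( \one_{\psi(k) \ge n} \frac{e^{H_k(n)}}{F_k(n)} + \one_{\psi(k) \le n} \frac{e^{-\tilde{H}_k(n)}}{\bar{F}_k(n)} \Bigg).
\]
\end{definition}

This notion depends only on $\bm{L}$, as it is invariant under translating $\bm{q}$.

\begin{lem}
\label{exist}
The random bijection of Lemma \ref{coupling} is balanced with probability at least $1/4$. Every balanced $\psi$ is a $(2N)^{-1}$-localization center bijection, and satisfies $|\mathfrak{e}_k(\psi)| \le 2 \log (2N)$ for all $k$.
\end{lem}

\begin{proof}
Since $S_{n-1}$ and $S_n$ have laws $P_{n-1}$ and $P_n$, \eqref{ratio} gives
\begin{equation}
\label{moments}
\begin{aligned}
\mathbf{E} \big[ \one_{\psi(k) \ge n} e^{H_k(n)} \big] & = \sum_{|S| = n-1, \, k \notin S} P_n(S \cup \{k\}) = F_k(n); \\
\mathbf{E} \big[ \one_{\psi(k) \le n} e^{-\tilde{H}_k(n)} \big] & = \sum_{|S| = n, \, k \in S} P_{n-1}(S \setminus \{k\}) = 1 - F_k(n-1) = \bar{F}_k(n).
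\end{aligned}
\end{equation}
Moreover, $\mathbf{E}[u_k(\psi(k))^{-2}] = \# \{ n : u_k(n) \ne 0 \} \le N$. Thus $\mathbf{E}[X(\psi)] \le 3N^2$, and the first claim follows from Markov's inequality. If $\psi$ is balanced, then each term of $X(\psi)$ is at most $4N^2$. The terms of the first sum give $|u_k(\psi(k))| \ge (2N)^{-1}$. The terms with $n = \psi(k)$ give $e^{|\mathfrak{e}_k(\psi)|} \le 4N^2$, since $F_k, \bar{F}_k \le 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
For the first statement, let $\varphi_t$ be a balanced bijection for $\bm{L}(t)$, and apply \eqref{static} and Lemma \ref{exist}.

For the second, take $\bm{L}(0)$ to be a Jacobi matrix whose spectral measure is uniform on $N$ points, so that $u_k(1;0)^2 = N^{-1}$ for all $k$. The index $k$ with $\varphi_0(k) = 1$ then has $\mathfrak{e}_k(\varphi_0; 0) = q_1(0) - y_k(0) = -\log N$. By \eqref{linear} and \eqref{vandermonde}, $P_n$ concentrates on the set $\ii{N-n+1, N}$ as $t \to \infty$. Hence $u_j(N+1-j; t)^2 \to 1$ for each $j$, and so $\varphi_t(j) = N+1-j$ for large $t$. For this bijection $P_n(S_n) \to 1$ for all $n$, so $\mathfrak{e}_k(\varphi_t; t) \to 0$ by \eqref{ratio}. Therefore $\Ei_k(t) \to -\log N$.
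\end{proof}

\subsection{Comparison With Eigenvector Tails}

Define
\[
\Theta_k(n) = \log F_k(n) - \log \bar{F}_k(n),
\]
which is nondecreasing in $n$ and involves no bijection. Since $F_k(n), \bar{F}_k(n) \in [u_k(n)^2, 1]$,
\begin{equation}
\label{center}
|\Theta_k(n)| \le 2 \log \zeta^{-1}, \qquad \text{whenever $|u_k(n)| \ge \zeta$}.
\end{equation}
The following deterministic estimate plays the role that the discrete Thouless relation \cite[Proposition 6.1]{Agg} does in that work. Its proof uses Cramer's rule in a way familiar from the study of submatrices of maximal volume \cite{GT}.

\begin{prop}
\label{thouless}
If $\psi$ is balanced, then $|H_k(n) - \Theta_k(n)| \le 4 \log (2N) + 2 \|T\|$ for all $k$ and $n$.
\end{prop}

\begin{proof}
Set $\mathfrak{b} = 2 \log (2N)$, so that $X(\psi) \le e^{\mathfrak{b}}$, and note that $|\tilde{H}_k(n) - H_k(n)| \le \|T\|$. If $n = \psi(k)$, then both $|H_k(n)|$ and $|\Theta_k(n)|$ are at most $\mathfrak{b}$.

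Suppose that $n < \psi(k)$. Then $\bar{F}_k(n) \ge u_k(\psi(k))^2 \ge e^{-\mathfrak{b}}$, so $0 \le \Theta_k(n) - \log F_k(n) \le \mathfrak{b}$. Since $\psi$ is balanced, $H_k(n) \le \log F_k(n) + \mathfrak{b}$. For the reverse bound, let $\bm{v}_j = (u_j(i))_{i \le n}$. The $(\bm{v}_j)_{j \in S_n}$ form a basis of $\mathbb{R}^n$, as $P_n(S_n) > 0$. Write $\bm{v}_k = \sum_{j \in S_n} c_j \bm{v}_j$. By Cramer's rule and \eqref{vandermonde},
\[
c_j^2 = \frac{P_n(S_n \cup \{k\} \setminus \{j\})}{P_n(S_n)} = \exp \big( \tilde{H}_k(n) - \tilde{H}_j(n) - T_{kj} \big).
\]
A submatrix of an orthogonal matrix has norm at most $1$, so
\[
F_k(n) = |\bm{v}_k|^2 \le \sum_{j \in S_n} c_j^2 \le e^{H_k(n) + 2\|T\|} \sum_{j \in S_n} e^{-\tilde{H}_j(n)} \le e^{H_k(n) + 2\|T\| + \mathfrak{b}}.
\]
These bounds prove the claim for $n < \psi(k)$.

Suppose that $n > \psi(k)$. Now $0 \le -\Theta_k(n) - \log \bar{F}_k(n) \le \mathfrak{b}$ and $-\tilde{H}_k(n) \le \log \bar{F}_k(n) + \mathfrak{b}$. Let $\bm{w}_j = (u_j(i))_{i \ge n}$. Complementary minors of an orthogonal matrix agree up to sign, so $(\det [\bm{w}_j]_{j \notin S})^2 = P_{n-1}(S)$ whenever $|S| = n-1$. Expanding $\bm{w}_k$ in the basis $(\bm{w}_j)_{j \notin S_{n-1}}$, we find as above that
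\[
\bar{F}_k(n) \le \sum_{j \notin S_{n-1}} \frac{P_{n-1}(S_{n-1} \cup \{j\} \setminus \{k\})}{P_{n-1}(S_{n-1})} = \sum_{j \notin S_{n-1}} e^{H_j(n) - H_k(n) - T_{kj}} \le e^{-H_k(n) + \|T\| + \mathfrak{b}}.
\]
This proves the claim for $n > \psi(k)$.
\end{proof}

\section{Counting Estimates}
\label{Counting}

From now on we adopt Assumption \ref{thermal}. On $\mathsf{REG}$, Proposition \ref{thouless} and \eqref{center} give, for every balanced $\psi$ at any time,
\begin{equation}
\label{htheta}
|H_k(n) - \Theta_k(n)| \le CR; \qquad |\Theta_k(\psi(k))| \le 2R.
\end{equation}

\subsection{Poisson Bounds}

Although a sample $S$ of $P_n$ depends on all of $\bm{y}$, the next lemma shows that the $(h_k(S))$ obey the same upper bounds as independent variables.

\begin{lem}
\label{poisson}
Fix $\bm{\lambda}$ and $n$. Let the $(y_k)$ be independent, with densities bounded by $(\rho_k)$. Given $\bm{y}$, sample $S$ from $P_n$. Let $J$ denote either $S$ or its complement. For any intervals $(I_k)$ and nonnegative numbers $(s_k)$,
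\[
\mathbb{E} \Bigg[ \exp \Bigg( \sum_{k \in J} s_k \one_{h_k(S) \in I_k} \Bigg) \Bigg] \le \exp \Bigg( \sum_{k=1}^N (e^{s_k} - 1) \rho_k |I_k| \Bigg).
\]
\end{lem}

\begin{proof}
The left side equals
\[
\sum_{A \subseteq \ii{1,N}} \mathbb{P} \big[ A \subseteq J, \text{ and $h_k(S) \in I_k$ for all $k \in A$} \big] \prod_{k \in A} (e^{s_k} - 1),
\]
so it suffices to bound this probability by $\prod_{k \in A} \rho_k |I_k|$. Let $\mathcal{S}$ be the collection of $n$-element sets $S$ for which $A \subseteq J$; we may assume it is nonempty. The probability is at most
\[
\sum_{S \in \mathcal{S}} \mathbb{E} \Bigg[ \frac{P_n(S)}{P_n(\mathcal{S})} \prod_{k \in A} \one_{h_k(S) \in I_k} \Bigg].
\]
Either all sets in $\mathcal{S}$ contain $A$, or all are disjoint from it. So, by \eqref{vandermonde}, the ratio $P_n(S)/P_n(\mathcal{S})$ does not depend on $(y_k)_{k \in A}$. For fixed $S$, the condition $h_k(S) \in I_k$ confines $y_k$ to a deterministic interval of length $|I_k|$. We integrate over $(y_k)_{k \in A}$, and then use that the ratios sum to $1$.
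\end{proof}

We next make this estimate uniform in time. A \emph{test} is a collection of numbers $s_k \ge 0$ and intervals $I_k \subseteq [-N^2, N^2]$, for $k \in \ii{1,N}$. With $\rho_k$ as in \eqref{rho}, its \emph{mass} is
\[
\mathfrak{m} = \sum_{k=1}^N (e^{s_k} - 1) \rho_k (|I_k| + 4).
\]

\begin{prop}
\label{tests}
Condition on $(\bm{\lambda}, \ell)$, suppose that $\mathsf{REG}$ holds, and fix a family of at most $N^2$ tests. With high probability, for every $t \in \mathbb{R}$ there is a balanced bijection $\psi$ for $\bm{L}(t)$ such that
\begin{equation}
\label{testbound}
\sum_{k \in J} s_k \one_{H_k(n) \in I_k} \le \mathfrak{m} + \max_k s_k + CR,
\end{equation}
for every test in the family, every $n \in \ii{1,N}$, and $J$ equal to $S_{n-1}$ or its complement. The constants do not depend on the family.
\end{prop}

\begin{proof}
By Lemma \ref{independent} and the bound $\Lambda_k \le N^2/2$, we may restrict to the event that $|y_k(0)| \le N^2$ for all $k$. Set $t_* = N^3 / \min_{j \ne k} |\lambda_j - \lambda_k| \le e^{CR}$. If $|t| \ge t_*$, then \eqref{linear} gives, for any bijection and any $j \ne k$,
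\[
|H_j(n) - H_k(n)| \ge N^3 - 2N^2 - 2N \|T\| > 2N^2.
\]
So at most one term in \eqref{testbound} is nonzero, and any balanced bijection will do.

It remains to treat $|t| \le t_*$. For such $t$, the bound on $\mathfrak{e}_k$ in Lemma \ref{exist} implies that $|q_n(t)| \le \max_k |y_k(t)| + N\|T\| + 2R \le e^{C_1 R} - 1$, for some constant $C_1$. Let $\mathcal{T} = [-t_*, t_*] \cap N^{-2} \mathbb{Z}$. Call a set $S$ \emph{bad at $t' \in \mathcal{T}$} if, with $h_k$ evaluated at time $t'$,
\[
\sum_{k \in J} s_k \one_{\dist (x + h_k(S), I_k) \le 2} > \mathfrak{m} + C_2 R
\]
for some test, some integer $|x| \le e^{C_1 R}$, and $J$ equal to $S$ or its complement. Write $P_n^{t'}$ for the measure $P_n$ at time $t'$, and let
\[
\Xi = \sum_{t' \in \mathcal{T}} \sum_{n=0}^{N-1} P_n^{t'} [\text{$S$ is bad at $t'$}].
\]
There are at most $e^{CR}$ choices of $(t', n, x, J)$ and of the test. By Lemma \ref{poisson} and Markov's inequality, each contributes at most $e^{-C_2 R}$ to $\mathbb{E}[\Xi]$. So $\mathbb{E}[\Xi] \le e^{-R}$ if $C_2$ is large, and we may restrict to the event that $\Xi \le 1/100$.

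Given $t$, choose $t' \in \mathcal{T}$ with $|t - t'| \le N^{-2}$. Then $|y_k(t) - y_k(t')| \le N^{-1}$ for all $k$, so $P_n^t \le e^2 P_n^{t'}$ by \eqref{vandermonde}. Consider the random bijection of Lemma \ref{coupling} at time $t$. The probability that one of $S_0, \ldots, S_{N-1}$ is bad at $t'$ is at most $e^2/100 < 1/4$. By Lemma \ref{exist}, there is therefore a balanced bijection for which none is. Taking $x = \lfloor q_n(t) \rfloor$ gives \eqref{testbound}.
\end{proof}

\subsection{Quasiparticles Near a Site}

If $|\Theta_j(n)|$ is not large, then $\bm{u}_j$ has some mass on each side of $n$. The next proposition bounds the total effect of such quasiparticles.

\begin{prop}
\label{active}
Fix $K \ge 1$. There is a constant $C = C(K)$ such that, with high probability, we have for all $t \in \mathbb{R}$ and $k, n \in \ii{1,N}$ that
\[
\sum_{j : |\Theta_j(n)| \le KR\omega_j} |T_{kj} - 2\omega_k| \le CR.
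\]
\end{prop}

\begin{proof}
Restrict to $\mathsf{REG}$. By \eqref{tomega}, it suffices to bound the sum of $\omega_j + d_{kj}$ over the same $j$. The term $j = k$ is at most $R$. For the other $j \in \mathcal{N}_k$ we have $\omega_j \le d_{kj}$, so they contribute at most $CR$ by \eqref{reg2}.

By \eqref{htheta}, each $j$ in the sum satisfies $|H_j(n)| \le C_1 R \omega_j$, for some $C_1 = C_1(K)$. For each $k$, consider the test
\[
I_j = [-C_1 R \omega_j, C_1 R \omega_j]; \qquad s_j = \one_{j \notin \mathcal{N}_k} \cdot \frac{\omega_j + d_{kj}}{16}.
\]
We have $\max_j s_j \le R$. By \eqref{rho}, \eqref{reg1}, and \eqref{reg2}, its mass satisfies
\[
\mathfrak{m} \le \frac{CR}{N} \sum_{j \notin \mathcal{N}_k} \omega_j e^{\omega_j/16} e^{d_{kj}/16} \le \frac{CR}{N} \sum_{j \notin \mathcal{N}_k} \big( \omega_j^2 e^{\omega_j/8} + e^{d_{kj}/8} \big) \le CR.
\]
Apply Proposition \ref{tests} to these $N$ tests, and add \eqref{testbound} over the two choices of $J$.
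\end{proof}

\section{Spacing Bounds}
\label{Spacing}

Throughout this section, given a time $t$ and sites $n < n'$, we write
\[
m = n' - n; \qquad g = q_{n'}(t) - q_n(t).
\]

\subsection{A Lower Bound at All Times}

The first bound below says that no part of the lattice is ever substantially more compressed than it was initially.

\begin{prop}
\label{spacing}
Fix $\varepsilon > 0$. There is a constant $C = C(\varepsilon)$ such that, with probability at least $1 - Ce^{-R}$, we have for all $t \in \mathbb{R}$, $n < n'$, and $k$ that
\begin{align}
\label{nocompress}
g & \ge (\alpha - \varepsilon) m - CR; \\
\label{increment}
\Theta_k(n') - \Theta_k(n) & \le C (m + g^+ + R) \omega_k.
\end{align}
\end{prop}

\begin{proof}
Restrict to $\mathsf{REG}$. We may assume that $\varepsilon$ is small, and that $N$ is large in terms of $\varepsilon$. In this proof, the constants $C$, $C_0$, and $C_1$ do not depend on $\varepsilon$.

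Let $\psi$ be any balanced bijection at time $t$. Set $A = \{ k : n \le \psi(k) < n' \}$, which has $m$ elements and is disjoint from $S_{n-1}$. Define
\[
G_k = H_k(n') - H_k(n) = g + \sum_{j \in A} T_{kj}.
\]
Summing over $k$ and using the symmetry of $T$ gives
\begin{equation}
\label{identity}
\sum_{k=1}^N G_k = Ng - m\ell + \sum_{k \in A} \Lambda_k.
\end{equation}
We will deduce \eqref{nocompress} by showing that the sum on the right side can hardly exceed the one on the left.

If $g \ge (|\alpha| + 1) N$, then \eqref{nocompress} is immediate, and \eqref{increment} follows from \eqref{htheta} and the bound $G_k \le g + CN\omega_k$. So we assume that $g < (|\alpha| + 1) N$. Then the integer
\[
M = \Bigg\lceil R + g^+ + \sum_{j \in A} \omega_j \Bigg\rceil
\]
satisfies $m \le M \le CN$. By \eqref{htheta} and the monotonicity of $\Theta_k$, there is a constant $C_0 \ge 1$ such that $G_k \ge -2C_0 R$ for all $k$, and such that $H_k(n) \le C_0 R$ and $H_k(n') \ge -C_0 R$ for $k \in A$. Thus
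\begin{equation}
\label{window}
-G_k - C_0 R \le H_k(n) \le C_0 R, \qquad \text{for all $k \in A$}.
\end{equation}

\emph{Step 1: Construction of the tests.} The intervals in \eqref{window} depend on $A$, so we enlarge them to intervals from a small deterministic family. Set $\eta = \varepsilon^8$ and
\[
f_k = \frac{1}{M} \Bigg( g + 3C_0 R + 2 \sum_{j \in A} \log (|\lambda_k - \lambda_j| + \eta) \Bigg).
\]
The term $j = k$, if present, is $2 \log \eta \in [-R, 0]$. Hence
\begin{equation}
\label{fk}
0 \le G_k + 2C_0 R \le M f_k \le G_k + 3C_0 R + 2 \sum_{j \in A \setminus \{k\}} \log \bigg( 1 + \frac{\eta}{|\lambda_k - \lambda_j|} \bigg).
\end{equation}
For fixed $j$, the sum of the last logarithm over $k \ne j$ is at most $C\varepsilon N + CR$, by \eqref{reg2} and the bound $\log (1+x) \le 8x^{1/8}$. Therefore
\begin{equation}
\label{fsum}
\frac{M}{N} \sum_{k=1}^N f_k \le \frac{1}{N} \sum_{k=1}^N G_k + C\varepsilon m + CR.
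\end{equation}

By the definition of $M$, we have $f_k \le C_1 \omega_k$ for some constant $C_1$, and $|f_k - f_j| \le 2\eta^{-1} |\lambda_k - \lambda_j|$. Partition $[-\varepsilon^{-1}, \varepsilon^{-1}]$ into $\lceil 2 \varepsilon^{-2} \eta^{-1} \rceil$ cells of equal length, at most $\varepsilon \eta$. If $\lambda_k$ lies in a cell, let $\bar{f}_k$ be the maximum of $f_j$ over the $\lambda_j$ in that cell, rounded up to a multiple of $\varepsilon$. Otherwise, let $\bar{f}_k = C_1 \omega_k$, which is then at most $C\varepsilon \lambda_k^2$. By \eqref{reg1},
\begin{equation}
\label{bracket}
f_k \le \bar{f}_k \le C\omega_k; \qquad \sum_{k=1}^N (\bar{f}_k - f_k) \le C\varepsilon N.
\end{equation}
Given $\bm{\lambda}$, the vector $(\bar{f}_k)$ belongs to a fixed set, whose size is bounded in terms of $\varepsilon$. Define
\[
I_k = [C_0 R - M \bar{f}_k, C_0 R].
\]
By \eqref{window} and \eqref{fk}, we have $H_k(n) \in I_k$ for all $k \in A$. We pair these intervals with each of the weights
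\begin{equation}
\label{weights}
s_k = \omega_k \one_{|\lambda_k| > K}, \qquad \text{and} \qquad s_k = \varepsilon N^{-1} \Lambda_k,
\end{equation}
where $K \ge 1$ is a constant chosen below. Both satisfy $s_k \le \omega_k \le R$, as $\varepsilon$ is small. As $M$ and $(\bar{f}_k)$ vary, we obtain at most $N^2$ tests, determined by $(\bm{\lambda}, \ell)$. Restrict to the event of Proposition \ref{tests} for this family, and let $\psi$ be the bijection it provides. For both weights, we then have
\begin{equation}
\label{amass}
\sum_{k \in A} s_k \le \mathfrak{m} + CR.
\end{equation}

\emph{Step 2: Proof of \eqref{increment}.} For the first weights in \eqref{weights}, the bounds \eqref{rho}, \eqref{bracket}, and \eqref{reg1} give
\[
\mathfrak{m} \le \frac{CM}{N} \sum_{k : |\lambda_k| > K} \omega_k e^{\omega_k} \le CK^{-1/2} M \le \frac{M}{2},
\]
if $K$ is large (independently of $\varepsilon$). So \eqref{amass} yields $\sum_{k \in A} \omega_k \le m \log (e + K) + M/2 + CR$, whence
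\begin{equation}
\label{mbound}
M \le C (m + g^+ + R).
\end{equation}
Since $G_k \le M f_k \le C_1 M \omega_k$, this and \eqref{htheta} prove \eqref{increment}.

\emph{Step 3: Proof of \eqref{nocompress}.} For the second weights, we have $s_k \le C\varepsilon \omega_k$ and $s_k \rho_k \le \varepsilon N^{-1} (1 + CN^{-1})$. As $e^s - 1 \le s (1 + se^s)$ for $s \ge 0$, it follows that
\[
(e^{s_k} - 1) \rho_k \le \frac{\varepsilon}{N} (1 + C\varepsilon \omega_k e^{\omega_k}).
\]
Using \eqref{bracket} and $\sum_k \omega_k^2 e^{\omega_k} \le CN$, we get $\mathfrak{m} \le \varepsilon M N^{-1} \sum_k f_k + C\varepsilon^2 M + C$. Inserting this into \eqref{amass}, dividing by $\varepsilon$, and applying \eqref{fsum} gives
\[
\frac{1}{N} \sum_{k \in A} \Lambda_k \le \frac{1}{N} \sum_{k=1}^N G_k + C\varepsilon M + C\varepsilon^{-1} R.
\]
By \eqref{identity}, \eqref{reg1}, and \eqref{mbound}, this implies
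\[
g \ge \frac{m\ell}{N} - C\varepsilon M - C\varepsilon^{-1} R \ge (\alpha - C\varepsilon) m - C\varepsilon g^+ - C\varepsilon^{-1} R.
\]
If $g \le |\alpha| m$, this gives \eqref{nocompress} after rescaling $\varepsilon$. If $g > |\alpha| m$, then \eqref{nocompress} is immediate.
\end{proof}

\subsection{Inverted Pairs}

We say that two distinct sites $n$ and $n'$ are \emph{inverted} at time $t$ if $\alpha (n' - n) (q_{n'}(t) - q_n(t)) \le 0$.

\begin{lem}
\label{inverted}
Suppose $\alpha \ne 0$. With high probability, every pair $n < n'$ that is inverted at a time $t \in \mathbb{R}$ satisfies $m + g^+ \le CR$, in each of the following cases.
\begin{enumerate}
\item We have $\alpha > 0$.
\item We have $\alpha < 0$ and $t = 0$.
\item We have $\alpha < 0$, and $\min \{ i, N - i \} \ge C (|t| R^{1/2} + R)$ for some $i \in \{n, n'\}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha > 0$, then $g \le 0$, and \eqref{nocompress} with $\varepsilon = \alpha/2$ gives $m \le CR$.

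Let $\alpha < 0$, so that inverted pairs have $g \ge 0$. Consider the periodic lattice with initial momenta $\bm{p}(0)$ and initial spacings $r_1(0), \ldots, r_{N-1}(0), r_N$, and denote its spacings by $\tilde{r}_i(t) = -2 \log \tilde{a}_i(t)$. By Lemma \ref{compare}, at each fixed time they are independent, with the law of $r_N$. We have $\mathbb{E}[e^{c(r_N - \alpha/2)}] \le 1$ for small $c > 0$. So Markov's inequality and a union bound show that, with high probability,
\begin{equation}
\label{periodic}
\sum_{i=n}^{n'-1} \tilde{r}_i(t) \le \frac{\alpha m}{2} + CR, \qquad \text{for all $n < n'$ and all integers $|t| \le N$}.
\end{equation}
Restrict to this event, to $\mathsf{REG}$, and to the event $\tilde{a}_N(0) \le CR^{1/2}$. By \eqref{periodic} at time $0$ and the bound on the speeds, all pairs satisfy $g \le \alpha m/2 + C (|t| R^{1/2} + R)$. Inverted pairs therefore satisfy
\begin{equation}
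\label{crude}
m + g \le C (|t| R^{1/2} + R),
\end{equation}
which settles the second case.

In the third case $|t| \le N$. Let $t'$ be $t$ rounded toward zero to an integer, and let $K = C_1 (|t| R^{1/2} + R)$ for a large constant $C_1$. By \eqref{periodic}, $\tilde{a}_i(t') \ge e^{-CR}$ for $i < N$. So Lemma \ref{compare} gives $|r_i(t') - \tilde{r}_i(t')| \le N^{-1}$ for $i \in \ii{1 + K, N - K}$. By \eqref{crude}, both $n$ and $n'$ lie in this interval, if the constant in the hypothesis is large enough. Then \eqref{periodic} at time $t'$ and the bound on the speeds give $0 \le g \le \alpha m/2 + CR$, which implies the claim.
\end{proof}

\section{Proofs of the Upper Bounds}
\label{Scattering}

\subsection{Proof of Theorem \ref{upper}}
\label{ProofUpper}

We begin with the index-ordered error.

\begin{proof}[Proof of Theorem \ref{upper}(1)]
Restrict to $\mathsf{REG}$ and to the event of Proposition \ref{active} with $K = 2$. By \eqref{static}, it suffices to show that $|\mathfrak{e}_k(\varphi)| \le CR$ for any $e^{-R}$-localization center bijection $\varphi$, at any time. Let $\psi$ be a balanced bijection at that time, and let $H$ be associated with $\psi$. Set $n = \varphi(k)$ and $\sigma_j = \one_{\varphi(j) < n} - \one_{\psi(j) < n}$. Since $\varphi$ and $\psi$ are bijections, $\sum_j \sigma_j = 0$. Hence
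\[
\mathfrak{e}_k(\varphi) = H_k(n) + \sum_{j=1}^N \sigma_j (T_{kj} - 2\omega_k).
\]
We have $|H_k(n)| \le CR$ by \eqref{center} and \eqref{htheta}. If $\sigma_j \ne 0$, then $n$ lies between $\varphi(j)$ and $\psi(j)$. At both of those sites $|\Theta_j| \le 2R$, so $|\Theta_j(n)| \le 2R$ by monotonicity. Proposition \ref{active} therefore bounds the sum by $CR$.
\end{proof}

For the position-ordered error, we identify its leading term. Let $\rk_k(t) = \# \{ i : q_i(t) < Q_k(t) \}$, and define
\[
\Delta_k(t) = \sgn(\alpha) \big( \rk_k(t) - \rk_k(0) \big) - \big( \varphi_t(k) - \varphi_0(k) \big).
\]

\begin{prop}
\label{leading}
Suppose $\alpha \ne 0$. With high probability, for all admissible families and all $(k, t)$, subject to \eqref{cone} if $\alpha < 0$, we have
\[
\big| \Ep_k(t) + 2\omega_k \Delta_k(t) \big| \le CR; \qquad |\Delta_k(t)| \le CR.
\]
\end{prop}

\begin{proof}
For $s \in \{0, t\}$, set $\sigma_k(s) = 0$, and for $j \ne k$ set
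\[
\sigma_j(s) = \begin{cases} \one_{Q_j(s) < Q_k(s)} - \one_{\varphi_s(j) < \varphi_s(k)}, & \text{if $\alpha > 0$}; \\ \one_{Q_j(s) \ge Q_k(s)} - \one_{\varphi_s(j) < \varphi_s(k)}, & \text{if $\alpha < 0$}. \end{cases}
\]
Compare \eqref{eind} and \eqref{epos}, using when $\alpha < 0$ that $\sum_j T_{kj}$ does not depend on time. This gives
\begin{equation}
\label{difference}
\Ep_k(t) = \Ei_k(t) - \sum_{j=1}^N \big( \sigma_j(t) - \sigma_j(0) \big) T_{kj}; \qquad \Delta_k(t) = \sum_{j=1}^N \big( \sigma_j(t) - \sigma_j(0) \big).
\end{equation}
If $\sigma_j(s) \ne 0$, then $\varphi_s(j)$ and $\varphi_s(k)$ are inverted at time $s$. By Lemma \ref{inverted}, there are at most $CR$ such $j$, so $|\Delta_k(t)| \le CR$. By the same lemma, \eqref{increment}, and \eqref{center}, each such $j$ satisfies at time $s$
\[
|\Theta_j(\varphi_s(k))| \le |\Theta_j(\varphi_s(j))| + CR\omega_j \le CR\omega_j.
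\]
So, by Proposition \ref{active}, replacing $T_{kj}$ by $2\omega_k$ in \eqref{difference} changes the sum by at most $CR$. We conclude using the first part of Theorem \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(2) and (3)]
These follow from Proposition \ref{leading}, as $1 \le \omega_k \le \log R$ on $\mathsf{REG}$.
\end{proof}

\begin{rem}
\label{failure}
Suppose $\alpha < 0$. As in the proof of Theorem \ref{general}, we have $u_j(N+1-j; t)^2 \to 1$ as $t \to \infty$, and so $p_i(t) \to \lambda_{N+1-i}$. For large $t$, it follows that $\varphi_t(1) = N$ and $q_1(t) < \cdots < q_N(t)$. Taking $k = 1$ in \eqref{difference}, we then have $\sigma_j(t) = -1$ for all $j \ne 1$. Thus, with high probability, $\Ep_1(t) \ge \Lambda_1 - \ell - CR \log R \ge cN$ for all large $t$.
\end{rem}

\subsection{Proof of Proposition \ref{typical}}
\label{ProofTypical}

By Theorem \ref{general}, we may assume that $N$ is large. At a fixed time, \eqref{moments} gives $\mathbf{E}[\one_{\psi(k) = n} e^{|\mathfrak{e}_k(\psi)|}] \le 2$. By the Cauchy--Schwarz inequality, $\mathbf{E}[\one_{\psi(k) = n} e^{|\mathfrak{e}_k(\psi)|/2}] \le 2^{1/2} |u_k(n)|$. Let $\varphi_t$ minimize $\sum_k e^{|\mathfrak{e}_k(\psi)|/2}$ over balanced $\psi$, breaking ties lexicographically. As balanced bijections have probability at least $1/4$,
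\[
\sum_{k=1}^N e^{|\mathfrak{e}_k(\varphi_t; t)|/2} \le 6 \sum_{k=1}^N \| \bm{u}_k(t) \|_1.
\]
By \eqref{static} and the bound $2e^{(x+x')/4} \le e^{x/2} + e^{x'/2}$, it remains to show that $\mathbb{E} \| \bm{u}_k(t) \|_1 \le C$.

Let $n_*$ be the first $n$ with $F_k(n) > 1/2$. Using $u_k(n)^2 \le F_k(n)$ for $n < n_*$ and $u_k(n)^2 \le 1 - F_k(n-1)$ for $n > n_*$, we get
\[
\| \bm{u}_k \|_1 \le 1 + \sum_{n=1}^{N-1} \min \{ F_k(n), 1 - F_k(n) \}^{1/2}.
\]
By \eqref{vandermonde}, $F_k(n) / (1 - F_k(n)) = e^{z - y_k}$, where $z$ depends only on $n$, $\bm{\lambda}$, and $(y_j)_{j \ne k}$. So each summand is at most $e^{-|z - y_k|/2}$. Take $R = \log (2N)$. On $\mathsf{REG}$, each summand has conditional expectation at most $4\rho_k \le CN^{-1}$. The complement of $\mathsf{REG}$ has probability at most $CN^{-1}$, and there we use $\| \bm{u}_k \|_1 \le N^{1/2}$. \qed

\section{Proof of the Lower Bound}
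\label{ProofLower}

By Proposition \ref{leading}, we must find a fast quasiparticle whose rank changes much more than its center does. We place it in a block of particles that overtakes a second block without the two interacting appreciably.

Suppose $\alpha \ne 0$, and let $m \le R$ be a positive integer. For a site $n_0$, let $W_2 = \ii{n_0 - 3m, n_0 + 3m}$, and let $W_1$ consist of the $20m$ sites preceding $W_2$. Write $W_1 \cup W_2 = \ii{n_1, n_2}$, and assume this lies in $\ii{N/3, 2N/3}$. Set $\hat{q}_i(t) = q_i(t) - q_{n_1}(0)$. Let $\mathsf{W}(n_0)$ be the event that the following hold at time $0$.
\begin{enumerate}
\item For $i \in W_1$, we have $\hat{q}_i \in [0,1]$ and $|p_i| \le 1$.
\item For $i \in W_2$, we have $\hat{q}_i \in [-2,-1]$. Moreover, $p_i \in [20, 21]$ for $i \in W_2 \setminus \{n_0\}$, and $p_{n_0} \in [m^{1/2}, m^{1/2} + 1]$.
\item For $i \in \ii{1, N^{1/2}}$, we have $|q_{n_1 - i} - q_{n_1}| \ge |\alpha| i/2$ and $|q_{n_2 + i} - q_{n_2}| \ge |\alpha| i/2$.
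\end{enumerate}
The spacings and momenta have positive continuous densities, and the condition on $p_{n_0}$ has probability at least $e^{-Cm}$. So the first two conditions have probability at least $e^{-Cm}$. The third is independent of them. It has probability at least $c$, since a random walk with positive drift stays nonnegative forever with positive probability. Thus, for some constant $C_* \ge 1$,
\begin{equation}
\label{planted}
\mathbb{P}[\mathsf{W}(n_0)] \ge e^{-C_* m}.
\end{equation}

Let $\mathsf{G}$ be the intersection of $\mathsf{REG}$, the event of Proposition \ref{leading}, and the event that $|q_i(0) - q_j(0)| \ge |\alpha| |i-j|/2$ whenever $|i-j| \ge N^{1/2}$. The last of these fails with probability at most $2N^2 e^{-cN^{1/2}}$, so $\mathbb{P}[\mathsf{G}] \ge 1 - Ce^{-R}$.

\begin{lem}
\label{blocks}
Fix $\delta \in (0,1)$. If $\delta R \le m \le R$ and $N$ is sufficiently large in terms of $\delta$, then $\mathsf{G} \cap \mathsf{W}(n_0) \subseteq \mathsf{ERR}(m \log m)$.
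\end{lem}

\begin{proof}
We will repeatedly use that $R^{-1} m \log m \to \infty$. Note that the initial off-diagonal entries of the Lax matrix within $W_1$, and within $W_2$, are at most $e^{1/2} < 2$.

We first locate the quasiparticle. Let $\mu \ge m^{1/2}$ be the top eigenvalue of the restriction of $\bm{L}(0)$ to $\ii{n_0 - m, n_0 + m}$, and let $\bm{v}$ be its unit eigenvector, extended by zero. For $i \ne n_0$, the eigenvalue equation gives
\[
|v(i)| \le \frac{2 (|v(i-1)| + |v(i+1)|)}{\mu - 21} \le 5m^{-1/2} \max \{ |v(i-1)|, |v(i+1)| \}.
\]
By induction on $d$, we get $\max_{|i - n_0| \ge d} |v(i)| \le (5m^{-1/2})^d$. Hence $|(\bm{L}(0) - \mu) \bm{v}| \le m^{-m/3}$. Let $\lambda_k$ be the eigenvalue nearest to $\mu$. Then $|\lambda_k - \mu| \le 1$, so $2\omega_k \ge \log m$. The other eigenvalues are at least $e^{-CR}$ from $\mu$. So, for a suitable sign of $\bm{v}$,
\[
|\bm{u}_k(0) - \bm{v}| \le 2e^{CR} m^{-m/3} \le e^{-2R}.
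\]
Every admissible family thus has $|\varphi_0(k) - n_0| \le m$.

By \eqref{lax}, the eigenvector at time $1$ is $\bm{V} \bm{u}_k(0)$, where the orthogonal matrix $\bm{V}$ is the time-ordered exponential of $\bm{B}$ over $[0,1]$. Since $\bm{B}$ is tridiagonal, the terms of order at most $m$ in the series for $\bm{V} \bm{v}$ are supported on $\ii{n_0 - 2m, n_0 + 2m}$. The remaining terms have total norm at most $\sum_{j > m} (CR^{1/2})^j / j! \le e^{-2R}$. So $|u_k(i; 1)| \le 2e^{-2R} < e^{-R}$ outside that interval, and $|\varphi_1(k) - n_0| \le 2m$.

We next follow the particles. Consider the open lattices on $W_1$ and on $W_2$ with the restricted initial data. The Lax matrix of the first has spectrum in $[-5, 5]$, and that of the second has spectrum in $[16, \infty)$. Their momenta, being diagonal entries, stay in these sets at all times. Apply Lemma \ref{compare} with $(A, \tau, K) = (CR^{1/2}, 1, m)$. For $t \in [0,1]$, it shows that $p_i(t) \le 6$ on the middle $18m$ sites of $W_1$, and that $p_i(t) \ge 15$ on $\ii{n_0 - 2m, n_0 + 2m}$. Hence, for each of the former sites $i$,
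\[
\hat{q}_{\varphi_0(k)}(0) < 0 \le \hat{q}_i(0), \qquad \text{and} \qquad \hat{q}_i(1) \le 7 < 13 \le \hat{q}_{\varphi_1(k)}(1).
\]
Each of them therefore contributes $1$ to
\[
\rk_k(1) - \rk_k(0) = \sum_{i=1}^N \big( \one_{q_i(1) < Q_k(1)} - \one_{q_i(0) < Q_k(0)} \big).
\]
There are $8m + 1$ other sites in $W_1 \cup W_2$. By the bound on the speeds, a site $i$ outside $W_1 \cup W_2$ contributes only if $|\hat{q}_i(0)| \le CR^{1/2}$. On $\mathsf{G}$, the third condition of $\mathsf{W}(n_0)$ extends to all distances, so there are at most $CR^{1/2}$ such sites. Thus $\rk_k(1) - \rk_k(0) \ge 9m$. As $|\varphi_1(k) - \varphi_0(k)| \le 3m$, we obtain $|\Delta_k(1)| \ge 6m$. The condition \eqref{cone} holds, so Proposition \ref{leading} gives
\[
|\Ep_k(1)| \ge 6m \log m - CR \ge m \log m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For the first part, take $m = \lfloor R/(4C_*) \rfloor$ and $n_0 = \lfloor N/2 \rfloor$. By Lemma \ref{blocks} and \eqref{planted}, $\mathsf{ERR}(m \log m)$ has probability at least $e^{-R/4} - Ce^{-R} \ge e^{-R/2}$.

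For the second, take $m = \lfloor (\log N)/(4C_*) \rfloor$, so that Lemma \ref{blocks} applies with $\delta = (8C_* D)^{-1}$. We can choose $cN^{1/2}$ sites $n_0$ whose events $\mathsf{W}(n_0)$ involve disjoint sets of spacings and momenta. These events are independent, and each has probability at least $N^{-1/4}$. So one of them occurs, together with $\mathsf{G}$, with probability at least $1 - e^{-cN^{1/4}} - Ce^{-R}$. Since $R \le D \log N$, this proves the claim.
\end{proof}

\appendix

\section{Proofs of Results From Section \ref{Prelim}}
\label{App}

In this appendix, everything is evaluated at time $0$. Since $u_k(N)^2 = P_{N-1}(\ii{1,N} \setminus \{k\})$ and $P_N(\ii{1,N}) = 1$, the identities \eqref{linear} and \eqref{ratio} give
\begin{equation}
\label{ends}
u_k(1)^2 = e^{r_0 - y_k}; \qquad u_k(N)^2 = e^{r_N + y_k - \Lambda_k}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{independent}]
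Let $\bm{v} = (u_k(1))_{k \in \ii{1,N}}$. The map $(\bm{a}, \bm{b}) \mapsto (\bm{\lambda}, \bm{v})$ is a bijection onto the set of pairs of a strictly decreasing vector and a positive unit vector. By the Jacobian formula of Dumitriu--Edelman \cite[Section 2]{DE}, it sends $d\bm{b} \prod_i a_i^{-1} da_i$ to a constant multiple of $\prod_k v_k^{-1} \, d\bm{\lambda} \, d\bm{v}$, where $d\bm{v}$ is the surface measure. The vector $(e^{-y_k/2})_k = e^{-q_1/2} \bm{v}$ has polar coordinates $(e^{-q_1/2}, \bm{v})$, so $d\bm{y}$ is a constant multiple of $\prod_k v_k^{-1} \, dq_1 \, d\bm{v}$. Hence $(\bm{p}, \bm{q}) \mapsto (\bm{\lambda}, \bm{y})$ is a bijection onto $\{ \lambda_1 > \cdots > \lambda_N \} \times \mathbb{R}^N$ with constant Jacobian.

Since $\ell = r_0 + \cdots + r_N$, the density of $(\bm{p}, \bm{q}, \ell)$ is proportional to
\[
\exp \Big( -\frac{\beta}{2} \Tr \bm{L}^2 - \theta \ell - \beta e^{-r_0} - \beta e^{-r_N} \Big).
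\]
Summing \eqref{ends} over $k$ gives $e^{-r_0} = \sum_k e^{-y_k}$ and $e^{-r_N} = \sum_k e^{y_k - \Lambda_k}$. So the density of $(\bm{\lambda}, \bm{y}, \ell)$ is proportional to
\[
e^{-\theta \ell} \prod_{k=1}^N \exp \Big( -\frac{\beta}{2} \lambda_k^2 - \beta e^{-y_k} - \beta e^{y_k - \Lambda_k} \Big),
\]
which gives the conditional law. The bound on $Z_k$ is trivial if $\Lambda_k \le 0$. Otherwise, $Z_k \ge \int_0^{\Lambda_k} (1 - \beta e^{-y} - \beta e^{y - \Lambda_k}) dy \ge \Lambda_k - 2\beta$.
\end{proof}

To prove Lemma \ref{regular}, we use an eigenvalue counting estimate of Combes--Germinet--Klein \cite{CGK}. We include its short proof for our matrix. Let $\nu(I)$ be the number of eigenvalues of $\bm{L}$ in $I$, and let $\kappa = (\beta/2\pi)^{1/2}$.

\begin{lem}
\label{minami}
For intervals $I_1 \subseteq \cdots \subseteq I_s$, we have $\mathbb{P}[\nu(I_i) \ge i \text{ for all } i] \le \prod_{i=1}^s (\kappa N |I_i|)$. For a single interval, $\mathbb{P}[\nu(I) \ge s] \le (\kappa N |I|)^s / s!$.
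\end{lem}

\begin{proof}
We prove both bounds for all principal submatrices of $\bm{L}$, by induction on $s$; the step is the same for each, so we write it for $\bm{L}$. Let $\nu_n$ count the eigenvalues after row and column $n$ are deleted. Then $\nu_n$ does not depend on $b_n$, and $\nu_n(I) \ge \nu(I) - 1$ by interlacing. The indicator of the first event is therefore at most
\[
\sum_{n} [\one_{I_1}(\bm{L})]_{nn} \cdot \one \{ \nu_n(I_i) \ge i - 1 \text{ for all } i \ge 2 \}.
\]
The spectral averaging identity $\int_{\mathbb{R}} [\one_I(\bm{L})]_{nn} \, db_n = |I|$ bounds the expectation of the first factor over $b_n$ by $\kappa |I_1|$. The inductive hypothesis applies to the second. If all the intervals equal $I$, then $\Tr \one_I(\bm{L}) \ge s$ on the event, so the display may be divided by $s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{regular}]
Let $\mathsf{REG}$ be the event that \eqref{reg1} and \eqref{reg2} hold. Both $\Tr \bm{L}^2$ and $\ell$ are sums of independent variables with exponential tails, and the entries of $\bm{L}$ have Gaussian tails. So \eqref{reg1} holds with high probability, as $\log N \le R \le N^{1/3}$.

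The localization estimate \cite[Corollary 3.17]{Agg}, which is derived from \cite{Sch,ASFH}, states that $\mathbb{E} |u_k(i) u_k(j)| \le c^{-1} e^{-c|i-j|}$ for all $i$, $j$, and $k$. (It is stated there for $\alpha \ne 0$. Changing $\beta$ only rescales $\bm{L}$, so it also holds for $\alpha = 0$.) Hence $|u_k(1) u_k(N)| \le e^{-cN}$ for all $k$, with high probability. We may also assume that $r_0, r_N \ge -\log N$. Then \eqref{ends} gives $\Lambda_k = r_0 + r_N - 2 \log |u_k(1) u_k(N)| \ge cN$.

By the second part of Lemma \ref{minami} and a union bound, with high probability every interval of length $N^{-1/2}$ in $[-N, N]$ contains at most $CN^{1/2}$ eigenvalues. Separating the $\lambda_j$ by their distance to $\lambda_k$, we obtain
\[
\sum_{j \notin \mathcal{N}_k} |\lambda_k - \lambda_j|^{-1/8} \le CN^{1/2} \Bigg( (N^{-4})^{-1/8} + \sum_{1 \le i \le N^{1/2}} (iN^{-1/2})^{-1/8} \Bigg) + N \le CN.
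\]

It remains to prove the first bound in \eqref{reg2}. Let $\delta_1 \le \cdots \le \delta_s$ be the distances $|\lambda_k - \lambda_j|$, for $j \in \mathcal{N}_k \setminus \{k\}$, and set $m_i = \lfloor \log \delta_i^{-1} \rfloor \ge 4 \log N - 1$. Then $\sum_{j \in \mathcal{N}_k} d_{kj} \le 2 \sum_i m_i$. By \eqref{reg1}, there is a point $x \in e^{-m_1} \mathbb{Z} \cap [-N, N]$ within $e^{-m_1}$ of $\lambda_k$. The interval $I_i = [x - 2e^{-m_i}, x + 2e^{-m_i}]$ contains at least $i + 1$ eigenvalues. Apply Lemma \ref{minami} to $(I_1, I_1, I_2, \ldots, I_s)$, and sum over the at most $3Ne^{m_1}$ values of $x$. This shows that a given sequence $(m_i)$ arises for some $k$, together with \eqref{reg1}, with probability at most $CN^2 \prod_{i=1}^s (4\kappa N e^{-m_i})$. The sum of this bound over all sequences with $\sum_i m_i \ge 8R$ is at most
\[
CN^2 e^{-4R} \sum_{s=1}^{\infty} \Bigg( \sum_{m \ge 4 \log N - 1} 4\kappa N e^{-m/2} \Bigg)^s \le CN^2 e^{-4R} \sum_{s=1}^{\infty} (CN^{-1})^s \le Ce^{-R}. \qedhere
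\]
\end{proof}

\end{document}
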